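\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{problem}[dfn]{Problem}

\def\ex{\mathrm{ex}}

\begin{document}

\title{Exact extremal numbers for triple systems of girth five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(n)$ be the maximum number of edges in an $n$-vertex 3-uniform hypergraph of girth at least five.
In 2003, Lazebnik and Verstra\"ete determined $T(n)$ asymptotically, with a gap of about $n/12$ between their construction and their upper bound.
We show that the construction is exactly optimal for every prime power $q$:
we have $T(q^2)=\binom{q+1}{3}$ if $q$ is odd and $T(q^2-1)=\binom{q+1}{3}$ if $q$ is even.
We also improve the linear term of the upper bound for a proportion of integers $n$ arbitrarily close to one,
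and show that no formula $T(n)=\frac16n^{3/2}+cn+o(n)$ can hold.
\end{abstract}

\section{Introduction}
Write $T(n)$ for the largest number of edges in a 3-uniform hypergraph (or {\it 3-graph}) with $n$ vertices and girth at least five.\footnote{A {\it cycle} of length $\ell\geq 2$ in a hypergraph consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, where indices are taken modulo $\ell$. {\it Girth at least five} means that there is no cycle of length two, three or four.}
Equivalently, $T(n)$ is the largest number of triangles in an $n$-vertex $C_4$-free graph, which is $\ex(n,K_3,C_4)$ in the notation of Alon and Shikhelman \cite{AS}.

Lazebnik and Verstra\"ete \cite{LV} proved that $T(n)=(\frac16+o(1))n^{3/2}$.
Their upper bound is
\begin{equation}\label{equ:LV}
T(n)\leq \frac{n}{12}\left(1+\sqrt{4n-3}\right)=\frac16n^{3/2}+\frac{n}{12}-O(n^{1/2}),
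\end{equation}
which is one third of Reiman's bound \cite{R58} on the Tur\'an number $\ex(n,C_4)$.
Their lower bound comes from the triangles of the polarity graphs of Brown \cite{Br66} and Erd\H{o}s-R\'enyi-S\'os \cite{ERS}.
For a prime power $q$, this construction (see also \cite{MPS} and Section~2) gives
\begin{equation}\label{equ:lower}
T(q^2)\geq \binom{q+1}{3} \mbox{ for odd } q, \qquad T(q^2-1)\geq \binom{q+1}{3} \mbox{ for even } q.
\end{equation}
In both cases the lower bound is $\frac16n^{3/2}+O(n^{1/2})$, so it misses \eqref{equ:LV} by about $n/12$.

For graphs, the optimality of the polarity construction was conjectured by Erd\H{o}s and proved by F\"uredi \cite{Fur83,Fur96}:
$\ex(q^2+q+1,C_4)=\frac12q(q+1)^2$ for all prime powers $q\geq 14$.
In that case the gap to Reiman's bound has order only $n^{1/2}$.
The work \cite{LV} leaves the corresponding question for 3-graphs open.

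\begin{problem}\label{prob}
Is the construction of Lazebnik and Verstra\"ete extremal? That is, does equality hold in \eqref{equ:lower}?
\end{problem}

To our knowledge, the term $n/12$ has not previously been reduced at these orders.
Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM} showed that the leading term is unchanged if cycles of length three are allowed.
Ma and Yang \cite{MY} lowered the linear term in Reiman's bound for a positive density of integers $n$.
Their bounds pass to $T(n)$ through $T(n)\leq \frac13\ex(n,C_4)$, but their ranges contain neither $q^2$ nor $q^2-1$.
Moreover, for odd $q$ no bound on $\ex(n,C_4)$ can settle Problem~\ref{prob} in this way (see Section~6).

We develop the deficiency method of \cite{MY} to answer Problem~\ref{prob} for every prime power.

\begin{thm}\label{thm:main}
Let $q$ be a prime power. Let $n=q^2$ if $q$ is odd, and let $n=q^2-1$ if $q$ is even. Then
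$$T(n)=\ex(n,K_3,C_4)=\binom{q+1}{3}.$$
\end{thm}

We derive this from two upper bounds that do not involve prime powers.
For even $k\geq 2$, let $I_k=\{k^2-k+1,\dots,k^2+3k+2\}$.
Every integer $n\geq 3$ lies in exactly one of these intervals.
As $n$ runs through $I_k$, the bound \eqref{equ:LV} on $6T(n)/n$ rises from $k$ to almost $k+2$.
The first result says that the value $k$ remains an upper bound until $n$ is beyond $k^2$.

\begin{thm}\label{thm:first}
Let $k\geq 6$ be even and $n\leq k^2+\frac{k-1}{7}$, or let $k=4$ and $n\leq 15$. Then
$$T(n)\leq \frac{kn}{6}.$$
\end{thm}

The second result is useful in the later part of $I_k$, which contains the odd square $(k+1)^2$.

\begin{thm}\label{thm:second}
Let $k\geq 4$ be even and $n\leq k^2+3k+2$. Then
$$T(n)\leq \frac n6\left(k+\max\left\{0.7,\ \frac{2k+2}{(k+2)^2-n}\right\}\right).$$
Moreover, $T(q^2)\leq \binom{q+1}{3}$ for every odd integer $q\geq 5$.
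In any 3-graph attaining the latter bound, $\binom q2$ vertices have degree $\frac{q+1}2$ and the other $\binom{q+1}2$ vertices have degree $\frac{q-1}2$.
\end{thm}

These theorems have the following consequences for the second term of $T(n)$.

\begin{corollary}\label{coro}
{\rm (i)} There is no constant $c$ such that $T(n)=\frac16n^{3/2}+cn+o(n)$.

{\rm (ii)} For every $\eta>0$ there is an $\epsilon>0$ such that $T(n)\leq \frac16n^{3/2}+(\frac1{12}-\epsilon)n$ on a set of integers $n$ of density at least $1-\eta$.
\end{corollary}

Section~2 deduces Theorem~\ref{thm:main} and Corollary~\ref{coro} from the two upper bounds.
Section~3 defines the deficiency, gives two counting identities and outlines the arguments.
Theorems~\ref{thm:first} and \ref{thm:second} are proved in Sections~4 and 5, and Section~6 discusses what remains open.
Two elementary inequalities are checked in the appendices.

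\section{Proof of Theorem \ref{thm:main}}
We first recall the standard passage between 3-graphs and graphs.
The {\it shadow} of a 3-graph $H$ is the graph $G$ on $V(H)$ whose edges are the pairs contained in a triple of $H$.
Suppose that $H$ has girth at least five.
Each edge of $G$ then lies in exactly one triple.
Hence $e(G)=3e(H)$, and the degree of a vertex in $G$ is twice its degree in $H$.
Also, $G$ is $C_4$-free.
Indeed, a triple can contain only one edge or two consecutive edges of a 4-cycle,
so the triples containing its edges would form a cycle of length two, three or four in $H$.

Conversely, let $G$ be any $C_4$-free graph, and let $H$ consist of its triangles.
Clearly $H$ has no cycle of length four.
No two triangles of $G$ share an edge, so $H$ has no cycle of length two.
For the same reason it has none of length three, as the three vertices of such a cycle would themselves span a triangle.
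Thus $T(n)=\ex(n,K_3,C_4)$.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We include the known constructions behind \eqref{equ:lower}.
For odd $q$, the polarity graph $ER_q$ has the points of $PG(2,q)$ as vertices, and distinct points $x,y$ are adjacent if $x_0y_0+x_1y_1+x_2y_2=0$.
It is $C_4$-free and has $\frac12q(q+1)^2$ edges.
Its $q+1$ isotropic points are pairwise non-adjacent and have degree $q$.
Removing them leaves $q^2$ vertices and $\frac12(q^3-q)$ edges.
The ends of any remaining edge span a non-degenerate 2-dimensional subspace, whose orthogonal complement is a third non-isotropic point.
So each remaining edge lies in exactly one triangle, and there are $\binom{q+1}3$ triangles.

For even $q$, take the $q^2-1$ nonzero vectors of $\mathbb{F}_q^2$ and join $x$ to $y$ if $x_1y_2+x_2y_1=1$.
This graph has no loops and is $q$-regular.
The neighborhoods of its vertices are distinct affine lines, so it is $C_4$-free.
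Each edge $xy$ lies in the triangle $\{x,y,x+y\}$, so again there are $\binom{q+1}3$ triangles.

For the upper bound, apply Theorem~\ref{thm:first} with $k=q$ if $q\geq 4$ is even, and Theorem~\ref{thm:second} if $q\geq 5$ is odd.
The case $q=2$ is trivial.
For $q=3$, suppose that there are five triples on nine vertices.
Some vertex has degree at most one, so there are four triples on eight vertices.
Their bipartite incidence graph has 12 vertices and 12 edges, and hence contains a cycle.
This gives a cycle of length at most four in the 3-graph. So $T(9)\leq 4$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{coro}]
For large even $k$, put $n_k=k^2+\lfloor\frac{k-1}7\rfloor$, so that $\sqrt{n_k}=k+\frac1{14}+o(1)$.
Along $n=n_k$, Theorem~\ref{thm:first} gives $T(n)\leq \frac16n^{3/2}-\frac{n}{84}+o(n)$.
Along squares of odd primes, Theorem~\ref{thm:main} gives $T(n)=\frac16n^{3/2}-\frac16n^{1/2}$.
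This proves (i).

For (ii), let $n\in I_k$ and write $\sqrt n=k+\theta$, where $-\frac12<\theta<\frac32$.
By \eqref{equ:LV} we have $6T(n)<(k+2)n$, so an extremal 3-graph has a vertex of degree at most $k/2$.
Hence $T(n)\leq T(n-1)+k/2$ throughout $I_k$.
With Theorem~\ref{thm:first}, this gives $T(n)\leq \frac{kn}6+\frac k3\max\{n-n_k,0\}$.
We use this for $\theta\leq \frac14$ and Theorem~\ref{thm:second} for $\theta>\frac14$. Uniformly in $\theta$, we obtain
$$\frac{6T(n)}{n}-\sqrt n\leq o(1)+
\begin{cases}
\max\{-\theta,\ 3\theta-\frac27\} & \mbox{if } \theta\leq \frac14,\\[1mm]
\max\{0.7-\theta,\ \frac{(1-\theta)^2}{2-\theta}\} & \mbox{if } \theta>\frac14.
\end{cases}$$
We may assume $\eta<1$.
On $-\frac12+\eta\leq\theta\leq\frac32-\eta$, the function on the right has supremum less than $\frac12$.
The integers $n$ with such $\theta$ have density $1-\eta$, which proves (ii).
\end{proof}

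\section{Preliminaries}
From now on we work in the shadow of the 3-graph.

\begin{dfn}\label{dfn}
Let $k$ be an even integer, let $H$ be a 3-graph of girth at least five on a set $V$ of $n$ vertices, and let $G$ be its shadow.
We use $N(v)$ and $d(v)$ for neighborhoods and degrees in $G$.
The deficiency of a vertex $v$ is the integer
$$f(v)=\frac{k-d(v)}{2}.$$
Put $S=\{v: f(v)>0\}$ and $S^+=\{v: f(v)<0\}$.
For any function $g$ on $V$ and any $A\subseteq V$, write $g(A)=\sum_{v\in A}g(v)$.
The excess of $v$ is $x(v)=\max\{-f(v),0\}$, and the total excess is $X=x(V)$.
Finally, $U(v)$ is the set of vertices $w\neq v$ that have no common neighbor with $v$.
\end{dfn}

Since the degrees in $G$ sum to $6e(H)$, we have
\begin{equation}\label{equ:total}
3e(H)-\frac{kn}2=-f(V)=X-f(S).
\end{equation}
Our first lemma is the neighborhood inequality of Ma and Yang \cite[Lemma 3.2]{MY}, with its error term retained.

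\begin{lem}\label{lem:local}
Every vertex $v$ satisfies
$$|U(v)|=n-1-\sum_{w\in N(v)}(d(w)-1)=n-1-(k-1)d(v)+2f(N(v)).$$
\end{lem}

\begin{proof}
Since $G$ is $C_4$-free, the set $U(v)$ and the sets $N(w)\setminus\{v\}$ with $w\in N(v)$ partition $V\setminus\{v\}$.
For the second equality, substitute $d(w)-1=k-1-2f(w)$.
\end{proof}

The second lemma counts paths of length two, with weights on their ends.

\begin{lem}\label{lem:paths}
Every function $g:V\to\mathbb{R}$ satisfies $\sum_{v}g(N(v))=\sum_v d(v)g(v)$ and
$$\sum_{v}g(N(v))^2=g(V)^2+\sum_v(d(v)-1)g(v)^2-\sum_v g(v)g(U(v)).$$
\end{lem}

\begin{proof}
Each vertex $v$ lies in $d(v)$ neighborhoods, which gives the first identity.
Now expand the left side of the second.
The term $g(v)^2$ occurs $d(v)$ times.
For an ordered pair $v\neq w$, the term $g(v)g(w)$ occurs once if $w\notin U(v)$, and does not occur otherwise.
The right side has the same terms.
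\end{proof}

We now outline the two proofs.
Theorem~\ref{thm:first} rests on the key idea of \cite{MY}.
The deficiency is allowed to be negative, and by Lemma~\ref{lem:local} a vertex of $S^+$ must have a large total deficiency in its neighborhood.
A weighted count should then show that $f(S)$ outweighs $X$.
As in \cite{MY}, we first pass to the case of large minimum degree.
Ma and Yang complete the count by bounding the number of neighbors that each vertex has in $S^+$.
To reach $n=k^2-1$, we instead use the signed deficiency itself as the weight in Lemma~\ref{lem:paths}.
In the last sum of that lemma, only pairs between $S$ and $S^+$ have the wrong sign, and Lemma~\ref{lem:local} controls their number.

For Theorem~\ref{thm:second}, we bound the maximum degree by the path count of F\"uredi \cite{Fur83} (see also \cite{HMY} and \cite[Lemma 3.3]{MY}).
We then bound $X$ by the second moment argument of Johnson \cite{J62} for constant weight codes.
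The exact value comes from the integral form of that argument, with the excess as the weight.

\section{Proof of Theorem \ref{thm:first}}
We begin by showing that a smallest counterexample has no vertex of large deficiency.

\begin{lem}\label{lem:min}
Let $k\geq 2$ be even, and let $n$ be the least positive integer with $T(n)>kn/6$.
Then there is an $n$-vertex 3-graph $H$ of girth at least five such that $Y:=-f(V)$ belongs to $\{1,2,3\}$ and
$$f(v)\leq \frac{k-Y}{3}\quad\mbox{for every vertex } v.$$
\end{lem}

\begin{proof}
By deleting triples from an extremal 3-graph, we obtain $H$ with exactly $\lfloor kn/6\rfloor+1$ triples.
Then \eqref{equ:total} gives $Y=3e(H)-kn/2\in\{1,2,3\}$.
A vertex $v$ lies in $k/2-f(v)$ triples, so the minimality of $n$ gives
$$e(H)-\left(\frac k2-f(v)\right)\leq T(n-1)\leq \frac{k(n-1)}6.$$
Multiplying by three, we get $3f(v)\leq k-Y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:first}]
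Assume that the theorem fails for some $k$, and take $n$, $H$ and $Y$ from Lemma~\ref{lem:min}.
Then $n$ lies in the range of the theorem.

First let $k=4$, so that $n\leq 15$.
If $Y\geq 2$, then all deficiencies are at most zero and some vertex $v$ has $d(v)\geq 6$.
Lemma~\ref{lem:local} then gives $n-1\geq 3d(v)\geq 18$, which is false.
If $Y=1$, then $3e(H)=2n+1$, so $n\equiv 1\pmod 3$ and $n\leq 13$.
But then \eqref{equ:LV} gives $e(H)\leq 2n/3$, which is also false.

Now let $k\geq 6$ and put $b=k-1\geq 5$. We have
\begin{equation}\label{equ:setup}
n-1\leq b\left(b+\frac{15}7\right)\quad\mbox{and}\quad f(w)\leq \frac b3 \mbox{ for every vertex } w.
\end{equation}
In particular, $d(w)-1=b-2f(w)\geq b/3$ for every $w$.
By Lemma~\ref{lem:local}, every vertex $v$ has $d(v)\cdot b/3\leq n-1$, and hence $d(v)\leq 3b+6$.
So for $v\in S^+$,
\begin{equation}\label{equ:x-range}
b+2x(v)=d(v)-1\leq 3b+5\leq \frac89b^2.
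\end{equation}
Write $z(v)=f(N(v))$. For $v\in S^+$, Lemma~\ref{lem:local} and \eqref{equ:setup} also give
\begin{equation}\label{equ:U}
|U(v)|\leq 2z(v)-b\left(2x(v)-\frac87\right).
\end{equation}

We add the two identities of Lemma~\ref{lem:paths} with $g=f$.
Since $\sum_v d(v)f(v)=-kY-2\sum_v f(v)^2$, the result is
\begin{equation}\label{equ:key}
\sum_v\big(z(v)^2+z(v)\big)=Y(Y-k)+\sum_v(d(v)-3)f(v)^2-\sum_v f(v)f(U(v)).
\end{equation}
Each $z(v)$ is an integer, so every term on the left is nonnegative. We keep only the terms with $v\in S^+$.
On the right, $Y(Y-k)<0$.
For $w\in S$ we have $(d(w)-3)f(w)=(b-2-2f(w))f(w)\leq (b-2)^2/8$.
As $f(S)=X-Y\leq X$, it follows that
\begin{equation}\label{equ:S}
\sum_{w\in S}(d(w)-3)f(w)^2\leq \frac{(b-2)^2}{8}\sum_{v\in S^+}x(v).
\end{equation}
The relation $w\in U(v)$ is symmetric, and $f(v)f(w)$ is negative only if one of $v,w$ is in $S$ and the other is in $S^+$.
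So \eqref{equ:setup} gives
\begin{equation}\label{equ:cross}
-\sum_v f(v)f(U(v))\leq 2\sum_{v\in S^+}x(v)f(U(v)\cap S)\leq \frac{2b}3\sum_{v\in S^+}x(v)|U(v)|.
\end{equation}

Substituting \eqref{equ:S}, \eqref{equ:cross} and then \eqref{equ:U} into \eqref{equ:key}, we obtain
$\sum_{v\in S^+}R(x(v),z(v))<0$, where
$$R(x,z)=z^2+z-\frac{2bx}3\left(2z-2bx+\frac{8b}7\right)-(b-2+2x)x^2-\frac{(b-2)^2}8x.$$
However, Appendix A shows that for every real $z$,
\begin{equation}\label{equ:R}
R(x,z)>0\quad\mbox{whenever } b\geq 5,\ x\geq 1 \mbox{ and } b+2x\leq \frac89b^2.
\end{equation}
By \eqref{equ:x-range}, this applies to every $v\in S^+$.
This contradiction proves Theorem~\ref{thm:first}.
\end{proof}

\section{Proof of Theorem \ref{thm:second}}
Throughout this section, $k\geq 4$ is even, $q=k+1$ and $n\leq k^2+3k+2$.
We keep the notation of Definition~\ref{dfn} and put
$$\gamma=\max\left\{0.7,\ \frac{2k+2}{(k+2)^2-n}\right\}.$$
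The first step is to rule out vertices of very large degree.

\begin{lem}\label{lem:max}
If $n\leq q^2$ and $6e(H)\geq (k+0.7)n$, then $d(v)\leq 2k$ for every vertex $v$.
\end{lem}

\begin{proof}
All degrees are even, so otherwise some vertex $v$ has degree $\Delta\geq 2k+2=2q$.
For $w\neq v$, put $t_w=|N(w)\setminus N(v)|\geq d(w)-1$. Then
$$\sum_{w\neq v}t_w\geq (q-0.3)n-\Delta-(n-1)=(q-1.3)n+1-\Delta.$$
Every integer $t$ satisfies $(t-q+1)(t-q+2)\geq 0$, that is, $t(t-1)\geq (q-2)(2t-q+1)$.
Two distinct vertices outside $N(v)$ have at most one common neighbor, so
$$(n-\Delta)(n-\Delta-1)\geq \sum_{w\neq v}t_w(t_w-1)\geq (q-2)\big((q-1.6)n+q+1-2\Delta\big).$$
But for $q\geq 5$ and $2q\leq \Delta\leq n-1\leq q^2-1$, Appendix B shows that
\begin{equation}\label{equ:Psi}
\Psi(n,\Delta):=(n-\Delta)(n-\Delta-1)-(q-2)\big((q-1.6)n+q+1-2\Delta\big)<0.
\end{equation}
So no such vertex exists.
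\end{proof}

Next we bound the total excess.

\begin{lem}\label{lem:X}
If $6e(H)\geq (k+0.7)n$, then $2X\leq \gamma n$.
\end{lem}

\begin{proof}
The average degree of $G$ exceeds $k$, so $p:=|S^+|\geq 1$.
Let $D$ be the average of $d(v)$ over $v\in S^+$. Then $D\geq k+2$, and in particular $D^2>n$.
Apply Lemma~\ref{lem:paths} to the indicator function of $S^+$. With the Cauchy-Schwarz inequality, it gives
$$\frac{(pD)^2}{n}\leq \sum_v|N(v)\cap S^+|^2\leq p^2+p(D-1).$$
Hence $p\leq n(D-1)/(D^2-n)$.
Since $2X=p(D-k)$, it is enough to show that
$$Q(D):=\gamma(D^2-n)-(D-1)(D-k)\geq 0.$$
The choice of $\gamma$ ensures that $Q(k+2)\geq 0$. Also,
$$Q(D)-Q(k+2)=(D-k-2)\big(k+1-(1-\gamma)(D+k+2)\big).$$
If $n>q^2$, then $\gamma\geq 1$ and the last factor is positive.
If $n\leq q^2$, then $D\leq 2k$ by Lemma~\ref{lem:max}, and the last factor is at least $k+1-0.3(3k+2)>0$.
In both cases $Q(D)\geq 0$.
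\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:second}]
The first assertion says that $6e(H)\leq (k+\gamma)n$.
This is immediate if $6e(H)<(k+0.7)n$.
Otherwise, \eqref{equ:total} and Lemma~\ref{lem:X} give $6e(H)\leq kn+2X\leq (k+\gamma)n$.

For the remaining assertions, let $n=q^2$ and suppose that $e(H)\geq \binom{q+1}3$.
Then $6e(H)/n\geq q-1/q\geq k+0.8$, so both lemmas apply.
Lemma~\ref{lem:max} gives $2x(v)\leq q-1$ for every $v$.
Here $\gamma=\frac{2q}{2q+1}<1$, so Lemma~\ref{lem:X} gives
\begin{equation}\label{equ:half}
X<\frac{q^2}2.
\end{equation}

Each $x(N(v))$ is an integer, so it does not lie strictly between the consecutive integers $\frac{q-1}2$ and $\frac{q+1}2$.
We apply Lemma~\ref{lem:paths} with $g=x$. As $x\geq 0$, we get
\begin{align*}
0&\leq \sum_v\left(x(N(v))-\frac{q-1}2\right)\left(x(N(v))-\frac{q+1}2\right)\\
&\leq X^2+\sum_{v\in S^+}\Big((d(v)-1)x(v)^2-qd(v)x(v)\Big)+\frac{q^2(q^2-1)}4.
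\end{align*}
A vertex of $S^+$ with excess $x$ has degree $d=q-1+2x$, and then
$$(d-1)x^2-qdx=-q^2x-x(x-1)(q-2x).$$
So the previous inequality becomes
\begin{equation}\label{equ:gap}
\left(X-\frac{q^2}2\right)^2\geq \frac{q^2}4+\sum_{v\in S^+}x(v)\big(x(v)-1\big)\big(q-2x(v)\big).
\end{equation}
Every term of the last sum is nonnegative, and it vanishes only if $x(v)=1$.
Thus \eqref{equ:half} and \eqref{equ:gap} force $X\leq \binom q2$. By \eqref{equ:total},
$$3e(H)=\frac{(q-1)q^2}2+X-f(S)\leq \frac{(q-1)q^2}2+\binom q2=3\binom{q+1}3.$$
Hence $e(H)=\binom{q+1}3$, $S=\emptyset$ and $X=\binom q2$.
Now \eqref{equ:gap} shows that $x(v)=1$ for every $v\in S^+$.
So exactly $\binom q2$ vertices have degree $\frac{q+1}2$ in $H$, and all others have degree $\frac{q-1}2$.
\end{proof}

\section{Concluding remarks}
The parity of the degrees in the shadow is essential to Theorem~\ref{thm:main}.
For an odd prime power $q$, choose a vertex $v$ of $ER_q$ with two isotropic neighbors.
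Its other $q-1$ neighbors span a perfect matching.
Deleting $v$, these $q-1$ neighbors and one isotropic neighbor leaves a $C_4$-free graph with $q^2$ vertices and $\frac12(q^3-1)$ edges.
Hence $\ex(q^2,C_4)>3T(q^2)$.

We have not classified the extremal 3-graphs.
Theorem~\ref{thm:second} determines their degrees when $n=q^2$ and $q\geq 5$ is an odd prime power.
It would be interesting to know whether, for large odd $q$, every 3-graph of girth at least five with $q^2$ vertices and $\binom{q+1}3$ edges comes from a polarity of a projective plane.

The value of $T(n)$ for general $n$ also remains open.
The ratio $(T(n)-\frac16n^{3/2})/n$ has lower limit at most $-\frac1{84}$, and its upper limit lies between $0$ and $\frac1{12}$.
The proof of Corollary~\ref{coro} shows that the ratio can approach $\frac1{12}$ only along integers $n=k^2-k+o(k)$ with $k$ even.

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, {\it J. Combin. Theory Ser. B} {\bf 121} (2016), 146--172.

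\bibitem{Br66} W. G. Brown, On graphs that do not contain a Thomsen graph, {\it Canad. Math. Bull.} {\bf 9} (1966), 281--285.

\bibitem{ERS} P. Erd\H{o}s, A. R\'enyi and V. T. S\'os, On a problem of graph theory, {\it Studia Sci. Math. Hungar.} {\bf 1} (1966), 215--235.

\bibitem{EGM} B. Ergemlidze, E. Gy\H{o}ri and A. Methuku, Asymptotics for Tur\'an numbers of cycles in 3-uniform linear hypergraphs, arXiv:1705.03561.

\bibitem{Fur83} Z. F\"uredi, Graphs without quadrilaterals, {\it J. Combin. Theory Ser. B} {\bf 34} (1983), 187--190.

\bibitem{Fur96} Z. F\"uredi, On the number of edges of quadrilateral-free graphs, {\it J. Combin. Theory Ser. B} {\bf 68} (1996), 1--6.

\bibitem{HMY} J. He, J. Ma and T. Yang, Some exact results on 4-cycles: stability and supersaturation, arXiv:1912.00986.

\bibitem{J62} S. M. Johnson, A new upper bound for error-correcting codes, {\it IRE Trans. Inform. Theory} {\bf 8} (1962), 203--207.

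\bibitem{LV} F. Lazebnik and J. Verstra\"ete, On hypergraphs of girth five, {\it Electron. J. Combin.} {\bf 10} (2003), R25.

\bibitem{MY} J. Ma and T. Yang, Upper bounds on the extremal number of the 4-cycle, {\it Bull. Lond. Math. Soc.} {\bf 55} (2023); arXiv:2107.11601.

\bibitem{MPS} S. Mattheus, F. Pavese and L. Storme, On the independence number of graphs related to a polarity, arXiv:1704.00487.

\bibitem{R58} I. Reiman, \"Uber ein Problem von K. Zarankiewicz, {\it Acta Math. Acad. Sci. Hungar.} {\bf 9} (1958), 269--273.
\end{thebibliography}

\section*{Appendices}
\subsection*{A. Verification of \eqref{equ:R}}
Completing the square in $z$ and using $x\geq 1$, we have
$$z^2+z-\frac{4bx}3z\geq -\left(\frac{2bx}3-\frac12\right)^2\geq -\frac{4b^2x^2}9+\frac{2bx}3-\frac x4.$$
Therefore
\begin{align*}
\frac{R(x,z)}x&\geq \frac89b^2x-\frac{16}{21}b^2+\frac{2b}3-\frac14-(b-2+2x)x-\frac{(b-2)^2}8\\
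&=(x-1)\left(\frac89b^2-b-2x\right)+\frac{b^2}{504}+\frac b6-\frac34.
\end{align*}
The first term is nonnegative by hypothesis, and $\frac b6\geq \frac56>\frac34$. So $R(x,z)>0$. \qed

\subsection*{B. Verification of \eqref{equ:Psi}}
For fixed $q$, the function $\Psi$ is the sum of $(n-\Delta)^2$ and an affine function of $(n,\Delta)$, so it is convex.
The constraints $2q\leq \Delta\leq n-1\leq q^2-1$ describe a triangle, and it suffices to check its three corners.
Two of them lie on the line $\Delta=n-1$, where
$$\Psi(n,n-1)=-(q-2)\big((q-3.6)n+q+3\big)<0.$$
At the third,
$$\Psi(q^2,2q)=-(q-2)(0.4q^2-2q+1)<0,$$
because $0.4q^2\geq 2q$ for $q\geq 5$. \qed

\end{document}
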